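\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\M}{{\mathcal M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Markoff-Lagrange spectrum of Salem and Pisot numbers]
{The transition in the multiplicative Markoff-Lagrange spectrum: Salem and Pisot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
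Let $\LL(\alpha)$ be the set of values of $\limsup_{n}\|\xi\alpha^n\|$ for $\xi\in\R$.
Akiyama and Kaneko proved that it is closed for Pisot numbers and asked about Salem numbers.
We determine it for every Salem number, up to one constant $t_*\in(0,1/2)$.
The values given by $\xi\notin\Q(\alpha)$ form exactly the interval $[t_*,1/2]$,
and those given by $\xi\in\Q(\alpha)$ form an explicit countable dense set.
So $\LL(\alpha)$ is not closed, and Hall's ray begins where the countable part ends.
The interval theorem holds for every continuous function in place of $\|\cdot\|$.

For Pisot numbers the spectrum has a fractal part, and we compute its dimension.
If $\alpha$ is irrational and not a quadratic unit, and $\alpha_2$ is a second largest conjugate in modulus, then
\[
\dim_H(\LL(\alpha)\cap[0,t])=\min\left\{1,\left(1+\frac{\log\alpha}{\log|\alpha_2|^{-1}}\right)D(t)\right\},
\]
where $D(t)$ is the dimension of the set of $\xi$ whose value is at most $t$.
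\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
The symbol $\|x\|$ stands for the distance between a real number $x$ and $\Z$.
The classical Lagrange spectrum $\mathbb L$ consists of the finite values of $(\liminf_n n\|nx\|)^{-1}$.
Four theorems give its overall shape; see \cite{CF} for the first three.
\begin{itemize}
\item[(i)] It is a closed set (Cusick).
\item[(ii)] Its part below $3$ is countable and comes from quadratic irrationals (Markoff).
\item[(iii)] It contains a half-line, called Hall's ray, which begins at $4.5278\ldots$ (Hall, Freiman).
\item[(iv)] The function $\dim_H(\mathbb L\cap[0,t])$ is continuous and equals $\min\{1,2D(t)\}$, where $D(t)$
is the Hausdorff dimension of the set of $x$ whose value is at most $t$ (Moreira \cite{Mo}).
\end{itemize}
The hard part of the theory is the transition between (ii) and (iii), of which no complete description is known.
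We study this transition when arithmetic progressions are replaced by geometric ones.

\subsection{Lagrange spectrum of geometric progressions}
For $\alpha>1$ put
\[
\lambda(\xi)=\limsup_{n\to\infty}\|\xi\alpha^n\|,\qquad \LL(\alpha)=\lambda(\R),\qquad
D(t)=\dim_H\{\xi\mid\lambda(\xi)\le t\}.
\]
An algebraic integer $\alpha>1$ is a Pisot number if its other conjugates lie in the open unit disc.
It is a Salem number if they lie in the closed disc and at least one lies on the circle.
These are precisely the algebraic $\alpha>1$ with $\inf_{\xi\ne0}\lambda(\xi)=0$,
and the small values come from $\xi\in\Q(\alpha)$; see \cite{Sa,Bu}.
The difficulty lies with $\xi\notin\Q(\alpha)$. For such $\xi$, Dubickas \cite{Du} bounded from below
the spread of the limit points of $\xi\alpha^n$ modulo one. See also Za\"{\i}mi \cite{Za} on Salem numbers.

Akiyama and Kaneko \cite{AK} introduced $\LL(\alpha)$ and proved (i) for all Pisot numbers.
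They found the discrete part for integers and for quadratic units $\alpha>3$,
a Hall ray for the latter, and upper bounds for the dimension in both cases.
This work has been continued for linear recurrences \cite{AKK}, for one-sided shifts \cite{KS}
and for inhomogeneous spectra in integer bases \cite{Ka2}.
The symbolic coding used in these papers needs the absence of conjugates of modulus one.
Whether $\LL(\alpha)$ is closed for Salem numbers is Problem 5 in \cite[\S8]{AK}.

\subsection{Results and organization of the paper}
Digits and entropy are introduced in \S\ref{Setup}.

In \S\ref{Salem} we state that for a Salem number {\bf the analogues of (ii) and (iii) meet at one point}:
\[
\{\lambda(\xi)\mid\xi\in\R\setminus\Q(\alpha)\}=[t_*,1/2].
\]
Below $t_*$ the spectrum is countable and dense, so {\bf (i) fails}. This answers Problem 5.
Every value above $t_*$ is taken on a set of positive dimension,
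and $D$ is strictly increasing on $[t_*,1/2]$ (Theorem \ref{Spec}).
The interval theorem holds for arbitrary continuous functions (Theorem \ref{Int}),
and has a counterpart for sets of limit points (Theorem \ref{Thick}).
We bound $t_*$ on both sides, but we do not find it in closed form.

The proofs occupy \S\ref{Drift} and \S\ref{Proofs}. We work with the toral automorphism attached to $\alpha$.
When two pieces of orbits are joined, the error in the directions of the unimodular conjugates never decays.
We show that this error can be steered. The near returns of an orbit define affine maps of $\Z^d$,
and these fail to commute as soon as $\xi\notin\Q(\alpha)$.
Their commutators move the orbit by a dense set of central translations.

In \S\ref{Pisot} we prove {\bf an exact analogue of (iv)} for every irrational Pisot number which is not a quadratic unit
(Theorem \ref{Dim}). Moreira's factor $2$ is replaced by $1+\log\alpha/\log|\alpha_2|^{-1}$.
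For the Tribonacci number and for the smallest Pisot number this factor is $3$.
In particular the dimension is continuous; Problem 3 of \cite{AK} asks this for quadratic units, which our formula does not cover.
Problem 4 of \cite{AK}, on gaps, is answered for all irrational Pisot numbers in Corollary \ref{Gap}.
Here we follow the plan of \cite{Mo}, with horseshoes built as in Katok \cite{Kat},
and we rely on a theorem of Shmerkin \cite{Sh}.

\section{Basic setup: digits and entropy}\label{Setup}
From now on $\alpha$ is a Pisot or Salem number of degree $d\ge2$, with minimal polynomial $P(X)=\sum_{i=0}^da_iX^i$.
Put $L=\sum|a_i|$ and $\B=[-L,L]\cap\Z$, and let $\sigma$ be the shift.
Write $\xi\alpha^n=u_n+\varepsilon_n$ with $u_n\in\Z$ and $\varepsilon_n\in[-1/2,1/2)$.
The {\bf digits} of $\xi$ are
\[
s_n=\sum_{i=0}^da_iu_{n+i}=-\sum_{i=0}^da_i\varepsilon_{n+i}\in\B .
\]
For $0\le t<1/2$, let $X_t$ be the compact set of $x\in[-t,t]^{\Z}$ whose digits $s_n=-\sum_ia_ix_{n+i}$ are all integers.
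Their digit sequences form a subshift $\Sigma_t\subset\B^{\Z}$.
Let $N_t(m)$ be the number of its words of length $m$, and let $h(t)=\inf_m m^{-1}\log N_t(m)$ be its entropy.

If $\lambda(\xi)\le t$, then every limit point of $\sigma^k((\varepsilon_n))$ as $k\to\infty$ lies in $X_t$,
and one of them has $|x_0|=\lambda(\xi)$. This corresponds to a limsup word in \cite{AK}.

\begin{lem}\label{Ent}
The function $h$ is non-decreasing, right continuous, and zero on $[0,1/L)$.
We have $D(t)\le h(t)/\log\alpha$, and $D(t)\to1$ as $t\to1/2$.
\end{lem}

\begin{proof}
By compactness, $N_{t'}(m)=N_t(m)$ for $t'>t$ close enough to $t$. This gives right continuity.
For $t<1/L$ all digits vanish.

Fix $m$. If $\lambda(\xi)\le t$, then from some index $n_0$ on, every factor of length $m$ of the digit sequence of $\xi$ occurs in $\Sigma_t$.
There are countably many choices of $n_0,u_{n_0},\dots,u_{n_0+d-1}$.
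For each choice, $u_{n_0+km}$ has at most $N_t(m)^k$ values,
and each value confines $\xi$ to an interval of length at most $\alpha^{-km}$. This bounds $D(t)$.

Pollington \cite{Po} proved that for a lacunary sequence $(q_n)$ of positive reals and $\gamma<1$,
there is $c>0$ such that $\{\xi\mid\inf_n\|q_n\xi\|\ge c\}$ has dimension at least $\gamma$.
With $q_n=2\alpha^n$ we get $D((1-c)/2)\ge\gamma$.
\end{proof}

\section{Structure of $\LL(\alpha)$: Salem case}\label{Salem}
In \S\S\ref{Salem}--\ref{Proofs}, $\alpha$ is a Salem number.

\begin{theorem}\label{Int}
For every continuous $f:\R/\Z\to\R$ there is a number $t_f$ such that
\[
\Bigl\{\limsup_{n\to\infty}f(\xi\alpha^n)\ \Big|\ \xi\in\R\setminus\Q(\alpha)\Bigr\}=[t_f,\max f].
\]
\end{theorem}

The choice $f(x)=\|x-\eta\|$ gives the inhomogeneous spectra, and $f(x)=-\|x\|$ gives the values of $\liminf_n\|\xi\alpha^n\|$.

\begin{theorem}\label{Thick}
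Let $E\subset\R/\Z$ be the set of limit points of $(\xi\alpha^n)$ for some $\xi\notin\Q(\alpha)$.
For every $r>0$ there is $\xi'\notin\Q(\alpha)$ such that the set of limit points of $(\xi'\alpha^n)$ is $E+[-r,r]$.
\end{theorem}

We write $t_*$ for $t_f$ when $f(x)=\|x\|$.

\begin{theorem}\label{Spec}
\begin{enumerate}
\item We have $\LL(\alpha)=\lambda(\Q(\alpha))\cup[t_*,1/2]$. For $\xi\in\Q(\alpha)$,
\begin{equation}\label{Alg}
\lambda(\xi)=\min\Bigl\{\frac12,\ \max_{n\ge0}\|\Tr(\xi\alpha^n)\|+\sum_{\iota}|\iota(\xi)|\Bigr\},
\end{equation}
where $\iota$ runs over the embeddings of $\Q(\alpha)$ with $|\iota(\alpha)|=1$.
These values are dense in $[0,1/2]$.
\item If $t_*\le s<t<1/2$, then
\[
D(s)\le\frac{h(s)}{\log\alpha}<\dim_H\{\xi\mid\lambda(\xi)=t\}\le D(t).
\]
\item We have $1/(2\alpha+2)\le t_*\le1/\alpha$ and $t_*<1/2$.
\end{enumerate}
\end{theorem}

\begin{cor}
For a Salem number $\alpha$, the set $\LL(\alpha)$ is not closed. Its closure is $[0,1/2]$ and its Lebesgue measure is $1/2-t_*$.
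\end{cor}

Formula (\ref{Alg}) comes from a classical argument (cf.\ \cite{Sa,Za}) and is included to complete the description.

\section{Drift in the central direction}\label{Drift}
\subsection{The torus}
The matrix $A\in GL(d,\Z)$ given by
\[
A(v_0,\dots,v_{d-1})=\Bigl(v_1,\dots,v_{d-1},-\sum_{i<d}a_iv_i\Bigr)
\]
acts on $\T^d=\R^d/\Z^d$. We have $\R^d=E^u\oplus E^s\oplus E^c$,
where the summands belong to the eigenvalue $\alpha$, the eigenvalue $1/\alpha$, and the eigenvalues of modulus one.
The line $E^u$ consists of the vectors $p(\xi)=\xi(1,\alpha,\dots,\alpha^{d-1})$.
For $v=v^u+v^s+v^c$ we use the norm
\[
|v|=|v^u_0|+|v^s_0|+\sup_{n\in\Z}|(A^nv^c)_0|,
\]
and on $\T^d$ the quotient metric. Then $|v_0|\le|v|$, and $A$ is an isometry of $E^c$.
In \S\ref{Drift} and \S\ref{Proofs} the letter $c$ denotes a vector of $E^c$.

For $m\ge1$, the characteristic polynomial of $A^m$ is a power of an irreducible polynomial and has the simple root $\alpha^m$.
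So it is irreducible, and $A^m$ has no proper nonzero rational invariant subspace.
Hence $E^u$ and $E^c$ are both dense in $\T^d$.
By the density of $E^u$, every subgroup of finite index in $\Z^d$ projects onto a dense subgroup of $E^c$.

We call $x\in\T^d$ {\bf exceptional} if it lies in the image of $\Q^d+E^s+E^c$.
We have $v^u=p(\sum b_iv_i)$, where $\sum b_iX^i=P(X)/((X-\alpha)P'(\alpha))$, and the $b_i$ form a basis of $\Q(\alpha)$.
Thus $p(\xi)$ is exceptional if and only if $\xi\in\Q(\alpha)$.

Pieces of orbits are joined by the following identity, which is checked by expanding $A^nz$.

\begin{lem}\label{Glue}
Let $z_0=z+e_0$ and $z_n=Az_{n-1}+e_n$ in $\T^d$, where the {\bf jumps} $e_n\in\R^d$ are bounded.
Put $u=\sum_{j\ge0}\alpha^{-j}e_j^u$, and define the {\bf drift} by $c_n=-\sum_{j\le n}A^{n-j}e_j^c$. Then
\[
A^n(z+u)=z_n+c_n+\sum_{j>n}\alpha^{n-j}e_j^u-\sum_{j\le n}\alpha^{j-n}e_j^s .
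\]
\end{lem}

We call $(z_n)$ a pseudo-orbit. If $z=p(\xi)$, then $z+u=p(\xi')$ for some $\xi'$.

\subsection{An equivalence relation}
Fix a continuous $f$ and put $F(x)=f(x_0)$ for $x\in\T^d$.
Let $\omega(x)$ be the set of limit points of $(A^nx)_{n\ge0}$, and let $\Lambda(x)=\max_{\omega(x)}F$.
Then $A\omega(x)=\omega(x)$ and $\Lambda(p(\xi))=\limsup_nf(\xi\alpha^n)$. We use two simple facts.
\begin{itemize}
\item[(a)] The Hausdorff distance between $\omega(x)$ and $\omega(x+c)$ is at most $|c|$.
So $\Lambda(x+c)$ is continuous in $c$.
\item[(b)] If $y\in\omega(x)$, then $y+c\in\omega(x+c')$ for some $c'$ with $|c'|=|c|$.
\end{itemize}
For (b), take $n_i\to\infty$ such that $A^{n_i}x\to y$ and $A^{-n_i}c$ converges, and let $c'$ be the limit.

Write $y\leadsto_ty'$ if, for every $\eta>0$, there is an orbit segment $w,Aw,\dots,A^nw$ on which $F<t+\eta$,
with $\dist(w,y)<\eta$ and $\dist(A^nw,y')<\eta$. This relation is closed.
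It is transitive by Lemma \ref{Glue} with a single jump, and the segment so obtained passes close to the intermediate point.
If $\Lambda(x)\le t$, then any two points of $\omega(x)$ are related.

For $x,x'$ with $\Lambda(x),\Lambda(x')\le t$, write $x\sim_tx'$ if $y\leadsto_ty'$ and $y'\leadsto_ty$
for some, and hence for all, $y\in\omega(x)$ and $y'\in\omega(x')$. This is an equivalence relation.

\begin{lem}\label{Bracket}
Let $y\in\omega(x)$ and $y+v\in\omega(x')$ with $v\in E^u+E^s$.
If $F\le t$ on the closed $|v|$-neighbourhoods of $\omega(x)$ and $\omega(x')$, then $x\sim_tx'$.
\end{lem}

\begin{proof}
The backward orbit of $y+v^u$ stays within $|v|$ of $\omega(x)$ and tends to it.
Since $y+v^u=(y+v)-v^s$, its forward orbit stays within $|v|$ of $\omega(x')$ and tends to it.
This gives one direction, and the other is symmetric.
\end{proof}

The key step is the corresponding statement for $E^c$.
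The use of commutators in its proof resembles the accessibility arguments for partially hyperbolic systems, which go back to Brin \cite{Br}.
For other results on the invariant sets of $A$, see Lindenstrauss and Schmidt \cite{LS}.

\begin{prop}\label{Key}
Suppose that $x$ is not exceptional, and that $F\le t$ on the closed $4\rho$-neighbourhood of $\omega(x)$.
Then $x\sim_tx+c$ whenever $|c|\le\rho$.
\end{prop}

\begin{proof}
We may assume $\rho>0$. For $|c|,|c'|\le3\rho$ write $c\equiv c'$ if $x+c\sim_tx+c'$.
By (a), this equivalence relation is closed. Lemma \ref{Bracket} gives:
\begin{itemize}
\item[$(*)$] $c\equiv c'$ if a point of $\omega(x+c)$ and a point of $\omega(x+c')$ differ by a vector of $E^u+E^s$ of norm at most $\rho$.
\end{itemize}
Put $\delta=\rho/(6d+2+\alpha)$.
The functions $c\mapsto\dist(A^n(x+c),\omega(x+c))$ are $2$-Lipschitz and tend to zero, so they do so uniformly for $|c|\le3\rho$.
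The assertion is unchanged when $x$ is replaced by $A^Nx$.
Choose a large $N$ with $A^Nx$ close to a point of $\omega(x)$.
We may then assume that these functions are at most $\delta$ for all $n\ge0$,
and that $\dist(A^mx,x)\le\delta$ for infinitely many $m\ge1$.

\emph{Step 1: from the orbit to its limit set.}
Let $|c|\le2\rho$. Choose $w_n\to0$ with $|w_n|\le\delta$ and $A^n(x+c)+w_n\in\omega(x+c)$, and put
\[
z_n(c)=A^n(x+c)+w_n^u+w_n^s .
\]
By (b), $z_n(c)\in\omega(x+c_n)$ for some $c_n$ with $|c_n-c|=|w_n^c|$.
The points $Az_n(c)$ and $z_{n+1}(c)$ differ by a vector of $E^u+E^s$ of norm at most $(\alpha+1)\delta$.
So $c_n\equiv c_{n+1}$ by $(*)$. Since $c_n\to c$, we get $c_n\equiv c$ for every $n\ge0$.

\emph{Step 2: near returns.}
Lift $x$ to $\R^d$. For each $m$ as above, write $A^mx=x+k_m+v_m$ with $k_m\in\Z^d$ and $|v_m|\le\delta$.
Put $g_m(c)=A^mc+v_m^c$. In $\T^d$ we have
\[
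A^m(x+c)=x+g_m(c)+v_m^u+v_m^s .
\]
If $|c|,|g_m(c)|\le2\rho$, then $z_m(c)$ and $z_0(g_m(c))$ differ by a vector of $E^u+E^s$ of norm at most $3\delta$.
Step 1 and $(*)$ give
\begin{equation}\label{Move}
c\equiv g_m(c)\qquad\text{if }|c|,|g_m(c)|\le2\rho .
\end{equation}

\emph{Step 3: commutators.}
The affine map $G_m(v)=A^mv-k_m$ is a bijection of $\Z^d$.
Identify $\R^d/(E^u+E^s)$ with $E^c$ by $c\mapsto x+c$. Then $G_m$ induces $g_m$.
The map $G_m$ has a unique fixed point $q_m$, which lies in $\Q^d$ and satisfies $(A^m-1)(x-q_m)=v_m$.
So $(x-q_m)^u\to0$. But $(x-q_m)^u\ne0$, as $x$ is not exceptional.
Hence $q_m\ne q_{m'}$ for some $m,m'$, and $G_m$, $G_{m'}$ do not commute.

Their linear parts commute, so $[G_m,G_{m'}]$ is the translation by some $k\in\Z^d\setminus\{0\}$.
For $0\le j<d$, the map $G_m^j[G_m,G_{m'}]G_m^{-j}$ is the translation by $A^{jm}k$.
These $d$ vectors are linearly independent, so the vectors $\gamma_j=(A^{jm}k)^c$ generate a dense subgroup of $E^c$.
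The translation by $\pm\gamma_j$ is a word of length at most $2d+2$ in $g_m^{\pm1},g_{m'}^{\pm1}$,
and each letter changes the norm by at most $\delta$.
Therefore $|\gamma_j|=|\gamma_0|\le4\delta$, and (\ref{Move}) gives
\[
c\equiv c\pm\gamma_j\qquad\text{if }|c|\le2\rho-(2d+2)\delta .
\]

\emph{Step 4: conclusion.}
Let $\gamma=\sum n_j\gamma_j$ with $n_j\in\Z$ and $|\gamma|\le\rho$.
Follow $\sum\lfloor\tau n_j\rfloor\gamma_j$ as $\tau$ goes from $0$ to $1$, changing one coefficient at a time.
This joins $0$ to $\gamma$ by steps $\pm\gamma_j$, through points of norm at most $\rho+4d\delta\le2\rho-(2d+2)\delta$.
So $0\equiv\gamma$. These $\gamma$ are dense in the ball of radius $\rho$, and $\equiv$ is closed.
\end{proof}

\begin{cor}\label{Path}
Let $x$ be non-exceptional.
\begin{enumerate}
\item If $\Lambda(x+\tau c)<t$ for $0\le\tau<1$, then $x\sim_tx+c$.
\item If $\Lambda(x)<t<\max f$, then there is $c$ with $\Lambda(x+c)=t$ and $x\sim_tx+c$.
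\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{Key}, the class of $x+\tau c$ is locally constant on $[0,1)$.
Letting $\tau\to1$ and using (a), we get (1).
By (b) and the density of $E^c$, there is $c'$ with $\Lambda(x+c')>t$.
For (2), apply (1) to $c=\tau c'$, where $\tau>0$ is least with $\Lambda(x+\tau c')=t$.
\end{proof}

\section{Proof of Theorems \ref{Int}, \ref{Thick} and \ref{Spec}}\label{Proofs}
\subsection{Preparation}
The next lemma takes us from the torus back to real numbers.

\begin{lem}\label{Real}
Let $x_1,x_2,\dots$ be non-exceptional points with $x_i\sim_{t_i}x_{i+1}$.
There is $\xi\notin\Q(\alpha)$ such that $\Lambda(p(\xi))\le\limsup_it_i$,
and $\omega(p(\xi))$ contains every limit point of every sequence $(y_i)$ with $y_i\in\omega(x_i)$.
\end{lem}

\begin{proof}
Adding $1/i$ to $t_i$, we may assume $\Lambda(x_i)<t_i$.
By Proposition \ref{Key} there is $\rho_i\in(0,1/i]$ such that $x_i+c\sim_{t_i}x_i$ for $|c|\le\rho_i$.
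We construct $\xi_i$ and times $0=n_0<n_1<\cdots$ with the following property.
\begin{itemize}
\item[$(\dagger)$] Some iterate of $p(\xi_i)$ differs from some iterate of $x_i$ by a vector of $E^s+E^c$ of norm at most $\rho_i$.
\end{itemize}
This implies that $\xi_i\notin\Q(\alpha)$, that $\omega(p(\xi_i))=\omega(x_i+c)$ for some $|c|\le\rho_i$,
and hence that $p(\xi_i)\sim_{t_i}x_{i+1}$.

Since $E^u$ is dense, it contains a point $x_1+v$ with $|v|\le\rho_1$. Subtracting $v^u$ gives $p(\xi_1)$.

Let $\xi_i$ and $\eta_i\in(0,2^{-i}]$ be given. As $p(\xi_i)\sim_{t_i}x_{i+1}$, there is a pseudo-orbit which follows $p(\xi_i)$
before a time $n_i$, then follows an orbit segment, and then follows a tail of the orbit of $x_{i+1}$.
We can make both jumps arbitrarily small and have $F<t_i+\eta_i$ from time $n_i$ on.
We take $n_i$ so large that the points $A^jp(\xi_i)$ with $n_{i-1}\le j<n_i$ come within $1/i$ of each point of $\omega(p(\xi_i))$.
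Lemma \ref{Glue} gives $\xi_{i+1}$ satisfying $(\dagger)$ and $|\xi_{i+1}-\xi_i|\le\eta_i\alpha^{-n_i}$,
whose orbit stays within $\eta_i$ of the pseudo-orbit.

The $\xi_i$ converge to some $\xi$, and $\dist(A^jp(\xi),A^jp(\xi_i))\le2^{1-i}$ for $j<n_i$.
Using this on each range $n_{i-1}\le j<n_i$ proves both assertions about $p(\xi)$.
Finally, enumerate $\Q(\alpha)$. Since $\xi_i\notin\Q(\alpha)$, we can take $\eta_i,\eta_{i+1},\dots$ so small that $\xi$ is not its $i$-th element.
\end{proof}

\subsection{Proof of Theorem \ref{Int}}
Let $t_f$ be the infimum of $\Lambda$ over the non-exceptional points.
No $\xi\notin\Q(\alpha)$ has a smaller value.
The value $\max f$ is taken by almost every $\xi$, by uniform distribution.
If $t_f<t<\max f$, then Corollary \ref{Path} gives a non-exceptional $x$ with $\Lambda(x)=t$.
Lemma \ref{Real} with $x_i=x$ and $t_i=t$ gives $\xi\notin\Q(\alpha)$ with value $t$.

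It remains to attain $t_f$. Take non-exceptional $x_i$ with $\Lambda(x_i)\to t_f$, and points $y_i\in\omega(x_i)$.
After passing to a subsequence, $y_{i+1}=y_i+v_i$ with $v_i\to0$.
Let $t_i$ be the maximum of $F$ on the closed $4|v_i|$-neighbourhood of $\omega(x_i)\cup\omega(x_{i+1})$. Then $t_i\to t_f$.
By (b), $y_i+v_i^c\in\omega(x_i+c_i)$ with $|c_i|\le|v_i|$. Proposition \ref{Key} and Lemma \ref{Bracket} give
\[
x_i\sim_{t_i}x_i+c_i\sim_{t_i}x_{i+1}.
\]
Now apply Lemma \ref{Real}. \qed

\subsection{Proof of Theorem \ref{Thick}}
Take $f=\dist(\cdot,E)$ and $x=p(\xi)$. By (a), $\Lambda(x+c)\le|c|$.
So $x\sim_rx+c$ for $|c|\le r$, by Corollary \ref{Path}.
Apply Lemma \ref{Real} to $x_i=x+c_i$ and $t_i=r$, where $(c_i)$ is dense in the ball $|c|\le r$.
For the resulting $\xi'$, all limit points of $(\xi'\alpha^n)$ lie in $E+[-r,r]$.
By (a) and (b), $\omega(p(\xi'))$ contains $y+c$ for all $y\in\omega(x)$ and $|c|\le r$.
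By the choice of the norm, the zeroth coordinate of such $c$ takes every value in $[-r,r]$. \qed

\subsection{Dimension of level sets}
From now on $f(x)=\|x\|$, so $F$ is $1$-Lipschitz.
For $s<1/2$ we identify $X_s$ with the set of $y\in\T^d$ such that $F(A^ny)\le s$ for all $n\in\Z$.

\begin{prop}\label{Level}
Let $x$ be non-exceptional with $\Lambda(x)<t<1/2$, and let $h$ be the entropy of the subshift formed by the digit sequences of $\omega(x)$. Then
\[
\dim_H\{\xi\mid\lambda(\xi)=t\}>h/\log\alpha .
\]
\end{prop}

\begin{proof}
Put $s=\Lambda(x)$ and $C=(\alpha+1)/(\alpha-1)$.
Choose $\kappa>0$ such that $s+4\kappa<t$, and such that points of $\omega(x)$ at distance at most $\kappa$ have the same digit $s_0$.
Put $r=\kappa/(30C)$.

\emph{Pieces and bridges.}
Cover $\omega(x)$ by $J$ balls of radius $r/2$ centred in $\omega(x)$.
One of them, with centre $y_0$, has the following property for infinitely many $m$:
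it contains at least $e^{hm}/J$ points $y\in\omega(x)$ with distinct digit words $s_0\dots s_{m-1}$.
For $y\in\omega(x)$ in this ball, we call $y,\dots,A^{m-1}y$ a {\bf piece} of length $m$, with end $A^my$.

Let $s+3\kappa\le t'\le t$. By Proposition \ref{Key}, (b) and Corollary \ref{Path}, there is $y^*$ with $F(y^*)=t'$ such that
\[
y+c\leadsto_{t'}y^*\leadsto_{t'}y_0\qquad(y\in\omega(x),\ |c|\le r).
\]
So for $0<\eta\le r/4$ there is an orbit segment which begins at distance less than $\eta$ from $y+c$, ends within $\eta$ of $y_0$,
and on which the maximum of $F$ is within $\eta$ of $t'$. We call it a $(t',\eta)$-{\bf bridge} from $y+c$.
By compactness, for given $t'$ and $\eta$ finitely many bridges serve all $y+c$.
An ordinary bridge is an $(s+3\kappa,r/4)$-bridge. Let $T$ bound the lengths of the ordinary bridges.

\emph{Control of the drift.}
Start at a point $z\in E^u$ within $r/4$ of $y_0$, and form a pseudo-orbit by alternating pieces and bridges.
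If a piece ends at $y$ and the drift before the next jump is $c$, we continue with a bridge from $y+c$.
This jump is within $\eta$ of $c$, so it reduces the drift to norm at most $\eta$.
The jump to the following piece has norm at most $\eta+r/2$.
By induction, the drift always has norm at most $r$, and all jumps have norm at most $2r$.
Lemma \ref{Glue} gives $\xi$ whose orbit stays within $r+2Cr\le\kappa/10$ of the pseudo-orbit.
Along this orbit $F\le s+\kappa/10$ on pieces, and the maximum of $F$ on an ordinary bridge lies in $(s+2\kappa,s+4\kappa)$.

\emph{Counting.}
Among the lengths $m$ found above choose a finite set $\M$, with elements more than $T$ apart and $\#\M>Je^{hT}$.
For each $m\in\M$ take at least $e^{hm}/J$ pieces with distinct digit words.
The sum of $e^{-h(m+T)}$ over all these pieces exceeds $1$.
So the sum of $e^{-h'(m+T)}$ equals $1$ for some $h'>h$.
Choose the pieces independently with these probabilities, and join them by ordinary bridges.
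An initial sequence of choices which fills the times before $n$ has probability at most $e^{-h'n}$.

Suppose that two sequences of choices first differ at a piece beginning at time $n$.
Then the two orbits are more than $\kappa/2$ apart at some time not later than $n+\max\M+T$.
Indeed, if the two pieces have equal length, then their digit words differ.
If not, the bridge after the shorter piece is crossed while the other orbit is still in its piece, and the values of $F$ differ by more than $\kappa$.
So the two numbers $\xi$ differ by at least a constant times $\alpha^{-n}$.
By the mass distribution principle, the numbers $\xi$ form a set of dimension at least $h'/\log\alpha$.

\emph{The exact value $t$.}
For $k=1,2,\dots$, after the $N_k$-th random piece and its bridge, insert four fixed items:
the piece of length $k$ starting at $y_0$, a $(t,r/(4k))$-bridge, the same piece again, and an ordinary bridge.
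On the first of these bridges the drift has norm at most $r/(4k)$.
The same bound holds for the $E^u+E^s$ parts of the two adjacent jumps, and all other jumps are at least $k$ steps away.
By Lemma \ref{Glue}, the maximum of $F$ along the true orbit on this bridge tends to $t$. Hence $\lambda(\xi)=t$.
The length of the $k$-th insertion is bounded in terms of $k$.
If $N_k$ grows fast enough, the probability bound becomes $e^{-h'n+o(n)}$, and the dimension bound is unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{Spec}}
(1) The first assertion follows from Theorem \ref{Int}. For $\xi\in\Q(\alpha)$ we have
\[
\xi\alpha^n=\Tr(\xi\alpha^n)-\sum_\iota\iota(\xi)\iota(\alpha)^n+o(1),
\]
and the trace is purely periodic modulo one.
The numbers $\iota(\alpha)$, one from each conjugate pair, are multiplicatively independent \cite[Chapter III]{Sa}.
Kronecker's theorem on each residue class modulo the period gives (\ref{Alg}).
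By Minkowski's theorem, $\sum_\iota|\iota(\xi)|$ is arbitrarily small for suitable nonzero $\xi\in\Z[\alpha]$.
The integer multiples of these $\xi$ give a dense set of values.

(2) Only the strict inequality needs proof.
If $h(s)=0$, apply Proposition \ref{Level} to any non-exceptional $x$ with $\Lambda(x)<t$.
Let $h(s)>0$. Lift an ergodic measure of maximal entropy on $\Sigma_s$ to an ergodic measure on $X_s$,
and take $x\in X_s$ such that $\omega(x)$ is its support. The digit sequences of $\omega(x)$ have entropy $h(s)$.
If $x$ were exceptional, then $\omega(x)$ would lie in the sum of a periodic orbit and a ball of $E^c$, and would have zero entropy.
So Proposition \ref{Level} applies to $x$.

This argument also shows, for any $s<1/2$, that $h(s)>0$ implies $t_*\le s$.

(3) Lemma \ref{Ent} gives $t_*<1/2$.
If $\lambda(\xi)<1/(2\alpha+2)$, then $|u_{n+1}-\alpha u_n|<1/2$ for large $n$, so $u_n$ determines $u_{n+1}$.
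There are only countably many such $\xi$, and (2) gives the lower bound.

Let $1/\alpha<t<1/2$. Map the numbers $\xi=j\alpha^{-m}\in[0,1)$, $j\in\Z$, to $(\xi\alpha^n)_{0\le n\le m}\in\T^{m+1}$.
By averaging, some translate of $[0,t]^{m+1}$ receives at least $\alpha^mt^{m+1}$ of them.
Subtracting the smallest, we find as many $\xi\in[0,1)$ with distinct $u_m$ and with $\|\xi\alpha^n\|\le t$ for $0\le n\le m$.
They have at least a constant times $(\alpha t)^m$ distinct digit words $s_0\dots s_{m-d}$.
By compactness, for each $k$, the factors of length $k$ of these words occur in $\Sigma_t$, except within a bounded distance of the two ends.
Hence $h(t)\ge\log(\alpha t)>0$, and $t_*\le t$. \qed

\section{Hausdorff dimension of $\LL(\alpha)$: Pisot case}\label{Pisot}
Let $\alpha=\alpha_1$ be a Pisot number with conjugates $\alpha_1,\dots,\alpha_d$ in order of non-increasing modulus. Put
\[
\beta=|\alpha_2|,\qquad\theta=\frac{\log(1/\beta)}{\log\alpha}.
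\]
The norm of $\alpha$ is a nonzero integer, so $0<\theta\le1$.

\begin{theorem}\label{Dim}
On $[0,1/2)$ the function $D(t)$ is continuous and equals $h(t)/\log\alpha$, and
\[
D(t)\le\dim_H(\LL(\alpha)\cap[0,t])\le\min\{1,(1+1/\theta)D(t)\}.
\]
If $\alpha$ is not a quadratic unit, then the second inequality is an equality for all $t$.
\end{theorem}

\begin{cor}\label{Gap}
For every irrational Pisot number $\alpha$, the set $[0,1/2]\setminus\LL(\alpha)$ contains an interval lying above the least limit point of $\LL(\alpha)$.
\end{cor}

\begin{proof}
By Theorem \ref{Dim} and Lemma \ref{Ent}, there is $t$ with $0<\dim_H(\LL(\alpha)\cap[0,t])<1$.
So the least limit point is smaller than $t$, and $\LL(\alpha)\cap[0,t]$ is a null set. It is closed by \cite[Theorem 2.1]{AK}.
\end{proof}

\begin{rem}
The same $t$ shows that Theorem \ref{Int} is false for every irrational Pisot number.
The exclusion of quadratic units from Theorem \ref{Dim} cannot be dropped.
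For a quadratic unit of large trace $b$, the set $\Sigma_{1/8}$ contains all integer sequences bounded by $b/10$, so $2D(1/8)>1$.
However, $\dim_H(\LL(\alpha)\cap[0,1/8])<1$ by \cite[Theorem 2.3]{AK}.
This is a resonance in the sense of Peres and Shmerkin \cite{PS}.
\end{rem}

\subsection{Preparation}
We recall the coding of \cite{Ka1,AK} in our normalization.
On the unit circle $-1/P(z)=\sum_{j\in\Z}\tau_jz^j$, where
\[
\tau_j=\frac{\alpha^{-j-1}}{P'(\alpha)}\quad(j\ge0),\qquad
\tau_j=-\sum_{i=2}^d\frac{\alpha_i^{-j-1}}{P'(\alpha_i)}\quad(j<0).
\]
In particular $\tau_j=O(\beta^{|j|})$. Put $g(s)=\sum_j\tau_js_j$.
The only bounded sequence with digits $s$ is $x_n=g(\sigma^ns)$. Therefore
\[
\Sigma_t=\{s\in\B^{\Z}\mid|g(\sigma^ns)|\le t\text{ for all }n\}.
\]
By Euler's identity, $\tau_j-\alpha^{-j-1}/P'(\alpha)$ is an integer for all $j$, and is zero for $j>-d$.
So if $s\in\B^{\Z}$ vanishes at negative indices, then
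\begin{equation}\label{Realize}
g(s)\alpha^n\equiv g(\sigma^ns)\pmod{\Z}\qquad(n\ge0).
\end{equation}
Fix $t<1/2$. Below, $c$ and $C$ denote positive constants.

\begin{lem}\label{Sep}
Let $j\ge0$ and $0\le M\le\infty$. If $s,s'\in\Sigma_t$ agree on $[-M,j)$ and $s_j\ne s'_j$, then
$|g(s)-g(s')|\ge c\alpha^{-j}-C\beta^M$.
\end{lem}

\begin{proof}
Put $y_n=g(\sigma^ns)-g(\sigma^ns')$. By the form of $\tau$, there is $\eta$ with $y_n=\eta\alpha^n+O(\beta^M)$ for $0\le n<j+d$. Moreover,
\[
1\le|s_j-s'_j|=\Bigl|\sum_{i=0}^da_iy_{j+i}\Bigr|\le2t+L\max_{0\le i<d}|y_{j+i}|.
\]
Hence $|\eta|\alpha^{j+d}\ge(1-2t)/L-O(\beta^M)$. Now use $y_0=\eta+O(\beta^M)$.
\end{proof}

\begin{lem}\label{Slow}
Let $\mu$ be an ergodic measure on $\Sigma_t$ of entropy $h=h(t)>0$, and let $\varepsilon>0$.
For $\mu$-almost every $s$,
\[
\inf_{n\in\Z}e^{\varepsilon|n|}\bigl(t-|g(\sigma^ns)|\bigr)>0 .
\]
\end{lem}

\begin{proof}
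Call $s$ $N$-bad if $t-|g(\sigma^ns)|\le e^{-\varepsilon N}$ for some $|n|\le N$.
It suffices to show that almost every $s$ is $N$-bad for only finitely many $N$.
Put $j=\lfloor\varepsilon N/(2\log\alpha)\rfloor$ and $M=\lceil\varepsilon N/\log(1/\beta)\rceil$.
Decreasing $\varepsilon$, we may assume $j,M\le N$.

Let $N$ be large. By Lemma \ref{Sep}, the index $n$, the sign of $g(\sigma^ns)$ and the letters in $[n-M,n)$ determine the letters in $[n,n+j)$.
So the $N$-bad sequences meet at most $e^{h(4N-j)+o(N)}$ cylinders on $[-2N,2N]$.
Those of these cylinders which have measure at most $e^{-4hN+hj/2}$ have total measure at most $e^{-hj/2+o(N)}$, which is summable in $N$.
By the Shannon-McMillan-Breiman theorem, the cylinder of almost every $s$ satisfies this bound for all large $N$.
The Borel-Cantelli lemma finishes the proof.
\end{proof}

\begin{prop}\label{Horse}
Let $0<\varepsilon<h(t)$. There are $t'<t$, a set $\W\subset\B^\ell$ with $\#\W\ge e^{(h(t)-\varepsilon)\ell}$, and a word $w_*$
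with the following property. In every bi-infinite concatenation $s$ of words of $\W\cup\{w_*\}$,
the maximum of $|g(\sigma^ns)|$ over the positions $n$ of a block is at most $t'$ for a block from $\W$,
and lies in $(t',t]$ for a block $w_*$.
\end{prop}

\begin{proof}
Let $\mu$ be an ergodic measure of maximal entropy on $\Sigma_t$.
Decreasing $t$, we may assume that $t$ is the maximum of $|g|$ on the support of $\mu$. This does not change $h(t)$.
By Lemma \ref{Slow}, for some $c>0$ the set of $s$ with
\[
t-|g(\sigma^ns)|\ge2c\beta^{|n|}\qquad(n\in\Z)
\]
has positive measure. Choose $r$ such that, for all $k\ge0$, two elements of $\B^{\Z}$ which agree on $[-r-k,r+k]$ have values of $g$ within $c\beta^k$.
Let $Y$ be the intersection of the above set with a cylinder on $[-r,r]$, chosen so that $\mu(Y)>0$.

Call $s_0\dots s_{m-1}$ a loop if $m>r$ and $s,\sigma^ms\in Y$.
If a concatenation $s'$ of loops has this loop as its block on $[0,m)$, then $s'$ agrees with $s$ on $[-r,m+r]$.
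For $0\le n<m$ and $k=\min\{n,m-n\}$ we get
\begin{equation}\label{Loop}
|g(\sigma^ns')-g(\sigma^ns)|\le c\beta^k,\qquad|g(\sigma^ns')|\le t-c\beta^k .
\end{equation}
For infinitely many $\ell$ we have $\mu(Y\cap\sigma^{-\ell}Y)\ge\mu(Y)^2/2$.
For large such $\ell$, the Shannon-McMillan-Breiman theorem gives at least $e^{(h(t)-\varepsilon)\ell}$ loops of length $\ell$.
Let $\W$ be this set of loops, and put $t'=t-c\beta^\ell$.

By ergodicity there are $s\in Y$ and $0<n<m$ with $\sigma^ms\in Y$ and $|g(\sigma^ns)|>t-c\beta^\ell/2$,
where $n$ and $m-n$ are so large that $\beta^k<\beta^\ell/2$.
By (\ref{Loop}), the loop $w_*=s_0\dots s_{m-1}$ has the required property.
\end{proof}

\subsection{Proof of the inequalities in Theorem \ref{Dim}}
By \S\ref{Setup}, $\LL(\alpha)\cap[0,t]$ is contained in $\{|g(s)|\mid s\in\Sigma_t\}$.
The letters in $[-m/\theta,m]$ determine $g(s)$ up to $O(\alpha^{-m})$. Thus
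\begin{equation}\label{Upper}
\dim_H(\LL(\alpha)\cap[0,t])\le(1+1/\theta)h(t)/\log\alpha .
\end{equation}
If $h(t)=0$, then all assertions at $t$ follow from this and Lemma \ref{Ent}.

Let $h(t)>0$, apply Proposition \ref{Horse}, and put
\[
\delta=\frac{\log\#\W}{\ell\log\alpha}\ge\frac{h(t)-\varepsilon}{\log\alpha}.
\]
The concatenations of words of $\W$ lie in $\Sigma_{t'}$. So $h(t')\ge h(t)-\varepsilon$, and $h$ is left continuous at $t$.
By (\ref{Realize}), the right infinite concatenations $s$ give numbers $\xi=\sum_{j\ge0}\tau_js_j$ with $\lambda(\xi)\le t'$.
By Lemma \ref{Sep} with $M=\infty$ and the mass distribution principle, they form a set of dimension at least $\delta$.
Letting $\varepsilon\to0$ gives $D(t)=h(t)/\log\alpha$.

Next consider the sequences
\[
s=\dots w_{-2}w_{-1}\,w_*\,w_1w_2\dots\qquad(w_k\in\W),
\]
with $w_*$ in a fixed position. The number $m(s)=\sup_n|g(\sigma^ns)|$ lies in $(t',t]$ and is attained inside $w_*$.
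It belongs to $\LL(\alpha)$, as we see by applying (\ref{Realize}) to the concatenation of the words $w_{-k}\dots w_{-1}w_*w_1\dots w_k$ for $k=1,2,\dots$.

The conditions $m(s)=\pm g(\sigma^ns)$, with $n$ a position of $w_*$, define finitely many closed sets which cover our space of sequences.
One of them contains a cylinder. On this cylinder $m(s)$ is given by one linear formula, and all but finitely many $w_k$ are free.
Associate with a word $s_0\dots s_{\ell-1}\in\W$ the Laurent polynomial $W(X)=\sum_js_jX^{-j}$.
We conclude that $\LL(\alpha)\cap[0,t]$ contains an isometric copy of the support of
\begin{equation}\label{Z}
Z=b_1\sum_{k\ge0}\alpha^{-k\ell}W_k(\alpha)+\sum_{k\ge0}\sum_{i=2}^db_i\alpha_i^{k\ell}W'_k(\alpha_i).
\end{equation}
Here $W_k,W'_k$ are independent and uniformly distributed on $\W$. The $b_i$ are nonzero constants,
namely $b_1=\alpha^{-n_1}/P'(\alpha)$ and $b_i=-\alpha_i^{n_2}/P'(\alpha_i)$ for $i\ge2$, with integers $n_1,n_2$.
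The first sum alone ranges over a set of dimension at least $\delta$. This proves the lower bound $D(t)$.

\subsection{Proof of the equality in Theorem \ref{Dim}}
Assume that $\alpha$ is not a quadratic unit. In view of (\ref{Upper}), it suffices to show that the support of $Z$ has dimension at least
\[
\gamma_0=\min\{1,(1+1/\theta)\delta\}.
\]
Mignotte \cite{Mi} proved that a relation $\prod_i\alpha_i^{n_i}=1$ with $n_i\in\Z$ forces $n_1=\dots=n_d$. This has three consequences.
\begin{itemize}
\item The only conjugates of modulus $\beta$ are $\alpha_2$ and $\overline{\alpha_2}$.
\item If $\alpha_2$ is not real, then $\alpha_2/\beta$ is not a root of unity.
\item If $\alpha_2$ is real, then $\theta$ is irrational. Otherwise we would have $d=2$ and $|\alpha\alpha_2|=1$.
\end{itemize}
We use the case $q=2$ of \cite[Theorem 1.11]{Sh}.

\begin{theorem}[Shmerkin]\label{Shm}
Let $T$ be a uniquely ergodic continuous map of a compact metric space $G$, with invariant measure $\PP$, and let $0<\varrho<1$.
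For $x\in G$ let $\Delta(x)$ be a probability measure on a fixed interval, consisting of a bounded number of atoms.
Let $\mu_x$ be the law of $\sum_{i\ge0}\varrho^iY_i$, where the $Y_i$ are independent with laws $\Delta(T^ix)$.
Suppose that all $\mu_x$ are non-atomic, and that $\Delta(x)$ and $\mu_x$ are continuous in $x$ almost everywhere.
Suppose that for almost every $x$ there is $R$ such that, for infinitely many $n$,
the sums $\sum_{i<n}\varrho^iy_i$ with $y_i$ an atom of $\Delta(T^ix)$ are distinct and $\varrho^{Rn}$-separated.
Then, uniformly in $x\in G$,
\[
\lim_{m\to\infty}-\frac1m\log_2\sum_{I}\mu_x(I)^2=\min\left\{1,\frac{\int\log\|\Delta(x)\|_2^2\,d\PP(x)}{\log\varrho}\right\}.
\]
Here $I$ runs over the dyadic intervals of length $2^{-m}$, and $\|\Delta\|_2^2$ is the sum of the squared masses of the atoms.
\end{theorem}

\emph{The model.}
Put $\varrho=\beta^\ell$ and $\zeta=(\alpha_2/\beta)^\ell$. Let $b=b_2$ if $\alpha_2$ is real, and $b=2b_2$ otherwise.
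Let $G$ be the closed subgroup of $(\R/\Z)\times S^1$ generated by $(-\theta,\zeta)$.
Let $T$ be the translation by this element, so that $\PP$ is Haar measure. We represent $\R/\Z$ by $[0,1)$.
Define $\Delta(a,z)$ as the law of
\[
\re\bigl(zbW'(\alpha_2)\bigr)+\mathbf 1_{[0,\theta)}(a)\,b_1\alpha^{-a\ell}W(\alpha),
\]
with $W,W'$ independent and uniform on $\W$.
Each $k\ge0$ satisfies $0\le a+k-i\theta<\theta$ for exactly one $i\ge0$.
Hence $\mu_{(a,z)}$ is the law of
\[
\re\Bigl(zb\sum_{k\ge0}\alpha_2^{k\ell}W'_k(\alpha_2)\Bigr)+b_1\alpha^{-a\ell}\sum_{k\ge0}\alpha^{-k\ell}W_k(\alpha).
\]
This measure is non-atomic, because the second sum is so by Lemma \ref{Sep}.
It is continuous in $(a,z)$ outside the null set $\{a=0\}$ if $\theta$ is irrational, and everywhere if $\theta$ is rational.

\emph{Separation.}
Two different choices of the words occurring in the first $n$ terms give sums whose difference is
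\[
\Phi(a,z)=\re\bigl(zbU(\alpha_2)\bigr)+b_1\alpha^{-a\ell}V(\alpha).
\]
Here $U,V$ are Laurent polynomials with bounded integer coefficients and exponents in $[-n\ell,n\ell]$.
There are at most $e^{Cn}$ such pairs.
By Lemma \ref{Sep} with $M=\infty$, different concatenations of the same length have different values at $\alpha$.
So $U(\alpha)$ and $V(\alpha)$ are not both zero. By conjugation and Liouville's inequality,
\[
B:=\max\{|U(\alpha_2)|,|V(\alpha)|\}\ge e^{-Cn}.
\]

The group $G$ contains a one-parameter subgroup $u\mapsto(pu,e^{iqu})$,
with $q\ne0$ if $\alpha_2$ is not real, and with $p\ne0$, $q=0$ if $\alpha_2$ is real.
Follow any coset of it for $0\le u\le1$. This interval splits into boundedly many parts on which $a$ does not jump.
On each part $\Phi$ is a linear combination of $\cos qu$, $\sin qu$, $\alpha^{-p\ell u}$ in the first case,
and of $1$, $\alpha^{-p\ell u}$ in the second. Its largest coefficient is comparable to $B$.
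These functions have a non-vanishing Wronskian, so $\max\{|\Phi|,|\Phi'|,|\Phi''|\}\ge cB$ everywhere,
while the first three derivatives are $O(B)$.
Thus each part splits into boundedly many intervals on which one of $|\Phi|,|\Phi'|,|\Phi''|$ stays above $cB/2$.
It follows that $|\Phi|\le\eta B$ only on a set of $u$ of measure $O(\eta^{1/2})$. By invariance of $\PP$,
\[
\PP(|\Phi|\le\eta B)=O(\eta^{1/2}).
\]
For large $R$, the Borel-Cantelli lemma now gives the separation required in Theorem \ref{Shm}.

The case $n=1$ shows that, almost everywhere, $\Delta(a,z)$ is continuous and is uniform on $(\#\W)^2$ atoms if $a<\theta$, and on $\#\W$ atoms otherwise.
We have $\PP(a<\theta)=\theta$, whether or not $\theta$ is rational.
So the limit in Theorem \ref{Shm} is $\gamma_0$.

\emph{The smaller conjugates.}
We pass from the model to $Z$ by a submultiplicativity argument like that of \cite{NPS}.
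Group the terms of (\ref{Z}) as in the model at $x_0=(0,1)$.
Then $Z=\sum_i\varrho^iZ_i$ with independent, uniformly bounded $Z_i$.
Moreover $Z_i-Y_i\to0$ uniformly, where the $Y_i$ are independent with laws $\Delta(T^ix_0)$.

Let $\tilde Z=\sum_i\varrho^i\tilde Z_i$ be an independent copy, and put $S_i=Z_i-\tilde Z_i$.
Choose $C_0$ with $|S_i|\le C_0$, and put $C_1=1+C_0/(1-\varrho)$.
Let $\mathcal E_n$ be the event $|\sum_{i<n}\varrho^iS_i|\le C_1\varrho^n$.
Then $\mathcal E_{n+m}\subset\mathcal E_n$, and $|Z-\tilde Z|\le\varrho^n$ implies $\mathcal E_n$.

Given $S_0,\dots,S_{n-1}$, the event $\mathcal E_{n+m}$ confines $\sum_{i<m}\varrho^iS_{n+i}$ to an interval of length $2C_1\varrho^m$.
For $n\ge n_0(m)$, this sum is within $C\varrho^m$ of the difference of two independent variables with law $\mu_x$, where $x=T^nx_0$.
By the Cauchy-Schwarz inequality, the conditional probability of $\mathcal E_{n+m}$ is at most $C\sum_I\mu_x(I)^2$,
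over the dyadic intervals of length comparable to $\varrho^m$. The constants do not depend on $m$.

Let $\gamma<\gamma_0$. By Theorem \ref{Shm}, we can fix $m$ so that the last bound is at most $\varrho^{\gamma m}$ for all $x$.
By induction, the probability that $|Z-\tilde Z|\le\varrho^n$ is $O(\varrho^{\gamma n})$.
So the law of $Z$ has finite energy for every exponent below $\gamma_0$,
and its support has dimension at least $\gamma_0$. \qed

\section{Open problems}
\begin{enumerate}
\item Find $t_*$ for a particular Salem number. Is it algebraic?
\item Is $D(t)$ continuous for Salem numbers? By Theorem \ref{Spec}, we have
$\dim_H\{\xi\mid\lambda(\xi)=t\}=D(t)=h(t)/\log\alpha$ at every $t\in(t_*,1/2)$ where $h$ is continuous,
hence for all but countably many such $t$.
\item Let $\alpha$ be an irrational Pisot number which is not a quadratic unit.
Does $\LL(\alpha)\cap[0,t]$ contain an interval as soon as $(1+1/\theta)D(t)>1$?
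\item Does Theorem \ref{Int} hold for $\alpha=3/2$, or for transcendental $\alpha$?
Our proof needs $E^u$ to be the only expanding direction.
\end{enumerate}

\end{document}
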